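\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\NN}{\mathbb N}
\newcommand{\BB}{\mathbf B}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}
\newcommand{\tc}{\mathsf c}
\newcommand{\td}{\mathsf d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The regularity of binomial edge ideals of pairs of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} 05E40, 13D02, 13C40, 05C25}
\thanks{\textit{Key words and phrases.} Binomial edge ideal, pair of graphs, Castelnuovo--Mumford regularity, cograph.}

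\begin{abstract}
We determine, for every fixed graph $H$, how fast the regularity of the binomial edge ideal $J_{H,G}$ of a pair of graphs can grow with $G$. Let $H$ have $m$ vertices, and let $G$ have $n$ vertices and $c(G)$ maximal cliques. If $H$ is a cograph, we prove that $\reg(S/J_{H,G})\leq\min\{2mn,\,10m^2c(G)\}$. For every other $H$, already the first syzygies of $J_{H,G}$ can have degree doubly exponential in $n$. Hence the bound of Matsuda and Murai and the bound conjectured by Saeedi Madani and Kiani extend to pairs, up to a factor depending on $H$, exactly when $H$ is a cograph. We also show that the sum of two binomial edge ideals which share one row of variables can have doubly exponential regularity. All results hold over every field.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Binomial edge ideals go back to \cite{HHHKR} and \cite{O}. For a graph $G$ on $[n]$ and a field $K$, the \textbf{binomial edge ideal} $J_G$ is generated by those $2$-minors of a generic $(2\times n)$-matrix whose columns form an edge of $G$. Ene, Herzog, Hibi and Qureshi \cite{EHHQ} let a second graph $H$ on $[m]$ select the rows. The \textbf{binomial edge ideal of the pair} $(H,G)$ is the ideal
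\[
J_{H,G}=\big(x_{iv}x_{jw}-x_{iw}x_{jv}\ :\ \{i,j\}\in E(H),\ \{v,w\}\in E(G)\big)
\]
of $S=K[x_{iv}:i\in[m],\,v\in[n]]$. It is $J_G$ when $H$ is an edge, the generalized binomial edge ideal of Rauh \cite{R} when $H$ is complete, and the ideal of adjacent $2$-minors \cite{DES} when both graphs are paths.

Two inequalities have guided the work on the regularity of these ideals. The first, $\reg(S/J_G)\leq n-1$, is due to Matsuda and Murai \cite{MM}. The second is $\reg(S/J_G)\leq c(G)$, where $c(G)$ counts the maximal cliques of $G$. It was proposed by Saeedi Madani and Kiani in their paper on pairs of graphs \cite{SK}. In \cite{KS1}, Kiani and Saeedi Madani proved the second inequality for generalized block graphs, showed that the first is strict for several classes of graphs, and computed the regularity for a join. The case of equality in the first inequality was settled in \cite{KS2}, and the second was proved for all graphs in \cite{RSK}. Kumar \cite{Ku} extended the first to complete graphs $H$, and joins are treated in that setting in \cite{KSZ}. When neither graph is complete, $J_{H,G}$ is in general not radical \cite[Theorem~1.2]{EHHQ}, so the arguments by minimal primes and squarefree initial ideals are not available. For such pairs we know of no published general bound better than the doubly exponential one which holds for all ideals generated by quadrics.

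In this paper we find all graphs $H$ for which the two inequalities remain true up to a constant factor. They are the cographs, that is, the graphs with no induced path on four vertices. There is no intermediate behavior: for a fixed graph $H$ with at least one edge, the largest regularity of $J_{H,G}$ is either linear or doubly exponential in $n$. For arbitrary ideals generated by $2$-minors of a generic matrix, we show that the jump from linear to doubly exponential happens between two and three rows.

We read a binomial as a move on configurations of tokens, as in \cite{DES}. With one token on each vertex, our moves are those of the friends-and-strangers graphs of Defant and Kravitz \cite{DK} and of constrained colored token swapping. For the latter, Bil\`o, Leucci and Martinelli \cite{BLM} showed that reachability is PSPACE-hard as soon as $H$ has an induced path on four vertices, so this threshold was known in complexity theory. Their configurations have degree $n$, whereas we have to control vertices with arbitrarily many tokens. Our upper bounds use Wilson's theorem on sliding puzzles \cite{W}. Our lower bounds use the monoids of Mayr and Meyer \cite{MaMe}, together with the idea of Bayer and Stillman \cite{BS} of closing a long derivation to a syzygy; see also \cite{Ko} for quadrics. The game on three rows is a form of Hearn's Subway Shuffle, whose complexity with two colors is studied in \cite{B+}.

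Section~\ref{prelim} fixes the notation and states the results which we quote. The main theorems are stated and proved in Section~\ref{main}. Its first three subsections lead to the upper bounds, by an induction over the joins and disjoint unions from which a cograph is built. The next two subsections construct the syzygies of large degree, and the last one collects the proofs.

All graphs are finite and simple unless we say otherwise, $P_n$ is the path on $n$ vertices, and $K$ is an arbitrary field.

\section{Preliminaries}\label{prelim}

\noindent A \textbf{block} of a graph is a maximal $2$-connected subgraph or a cut edge. The \textbf{join} $H_1*H_2$ is obtained from the disjoint union $H_1\sqcup H_2$ by adding all edges between $H_1$ and $H_2$. A \textbf{cograph} is a graph with no induced $P_4$. Every cograph with at least two vertices is the disjoint union or the join of two smaller cographs \cite{Se}.

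We call the vertices of $H$ \textbf{colors}, and we regard $x_{iv}$ as a \textbf{token} of color $i$ on the vertex $v$ of $G$. A monomial of $S$ is then a \textbf{configuration} of tokens. Its \textbf{load} is the vector $\lambda\in\NN^{V(G)}$ which counts the tokens on each vertex. Let $I$ be generated by a set of $2$-minors. A generator $x_{iv}x_{jw}-x_{iw}x_{jv}$ allows the \textbf{move} which exchanges two tokens of colors $i$ and $j$ lying on $v$ and $w$. Moves preserve the load and the number of tokens of each color. Let $\mathcal F(I)$ be the infinite graph whose vertices are the configurations and whose edges are the moves. Its connected components are called \textbf{classes}. They form a $K$-basis of $S/I$.

The \textbf{regularity} of a finitely generated graded module $M$ is the largest $j-i$ with $\beta_{i,j}(M)\neq0$. For a module of finite length it is the top degree. It is additive on tensor products over $K$, and it does not change if we adjoin variables which act as zero. For an exact sequence $0\to M'\to M\to M''\to0$ we have
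\begin{equation}\label{ses}
\begin{gathered}
\reg M\leq\max\{\reg M',\reg M''\},\qquad \reg M'\leq\max\{\reg M,\reg M''+1\},\\
\reg M''\leq\max\{\reg M,\reg M'-1\};
\end{gathered}
\end{equation}
see \cite[Corollary~18.7]{P}. In particular $\reg M_{\geq e}\leq\max\{\reg M,e\}$. For a vector $\alpha$ we write $|\alpha|$ for the sum of its entries. The regularity and the truncations of a multigraded module refer to this total degree.

Place distinct tokens on all vertices of a graph except one, where we put a \textbf{hole}. The hole may be exchanged with any adjacent token. Closed walks of the hole then induce a group of permutations of the other vertices, the \textbf{puzzle group}. We need the following part of Wilson's classification of these groups.

\begin{thm}\label{wilson}\cite{W}
The puzzle group of a $2$-connected graph, or of an edge, is transitive. If the graph contains a triangle, it is the full symmetric group.
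\end{thm}

\begin{thm}\label{mayr}\cite[Lemmas~6 and~8]{MaMe}
For every $s\geq1$ there is a presentation of a commutative monoid by generators $\zeta_1,\ldots,\zeta_r$ and relations $\zeta^\alpha=\zeta^\beta$ between nonempty words, in which $r$ and the total length of the relations are $O(s)$, with the following property. The words which are equivalent to $\zeta_1\zeta_4$ and contain $\zeta_1$ or $\zeta_2$ are exactly
\[
\zeta_1\zeta_4\qquad\text{and}\qquad\zeta_2\zeta_3^{E}\zeta_4,\qquad\text{where }E=2^{2^s}.
\]
\end{thm}

\section{The Castelnuovo--Mumford regularity for pairs of graphs}\label{main}

\noindent The bounds which we want to extend are the following.

\begin{thm}\cite{MM,Ku,RSK}
Let $G$ be a graph on $n$ vertices. Then $\reg(S/J_{K_m,G})\leq n-1$ for all $m$, and $\reg(S/J_G)\leq c(G)$.
\end{thm}

We prove three main theorems.

\begin{thm}\label{main1}
Let $H$ be a cograph on $m$ vertices, and let $G$ be any graph on $n$ vertices. Then
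\[
\reg(S/J_{H,G})\leq 2mn\qquad\text{and}\qquad\reg(S/J_{H,G})\leq 10m^2c(G).
\]
\end{thm}

\begin{thm}\label{main2}
There is an absolute constant $\varepsilon>0$ such that for all large $n$ there is a connected bipartite graph $G$ on $n$ vertices with the following property. If $H$ is not a cograph, then $\beta_{1,j}(J_{H,G})\neq0$ for some $j\geq2^{2^{\varepsilon n}}+2$. In particular $\reg(S/J_{H,G})\geq2^{2^{\varepsilon n}}$.
\end{thm}

\begin{thm}\label{main3}
With the same $\varepsilon$, for all large $n$ there are graphs $G_1,G_2$ on $[n]$ such that the ideal
\[
I=\big(x_vy_w-x_wy_v:\{v,w\}\in E(G_1)\big)+\big(y_vz_w-y_wz_v:\{v,w\}\in E(G_2)\big)
\]
has $\beta_{1,j}(I)\neq0$ for some $j\geq2^{2^{\varepsilon n}}+2$.
\end{thm}

\begin{cor}\label{dichotomy}
Let $H$ be a graph with $m$ vertices and at least one edge. Let $\rho_H(n)$ be the maximum of $\reg(S/J_{H,G})$ over all graphs $G$ on $n$ vertices.\\
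{\em(a)} If $H$ is a cograph, then $n-1\leq\rho_H(n)\leq2mn$.\\
{\em(b)} Otherwise $2^{2^{\varepsilon n}}\leq\rho_H(n)\leq2^{2^{mn}}$ for all large $n$, and $\reg(S/J_{H,G})$ is not bounded by any polynomial in $c(G)$.
\end{cor}

\subsection{Filtrations of based modules}

The proof of Theorem~\ref{main1} passes repeatedly to the orbits of a finite group. This operation is not exact in positive characteristic, so we work with a property which is stronger than a bound on the regularity.

For a finite set $W$, let $T_W=K[x_{iw}:i\in[m],\,w\in W]$, graded by $\NN^W$. A \textbf{based module} is a finitely generated $\NN^W$-graded $T_W$-module with a homogeneous $K$-basis, such that each variable sends each basis element to a basis element or to zero. Isomorphisms and group actions are required to respect the grading and the basis. If a finite group $\Gamma$ acts on a based module, a \textbf{filtration} is a finite chain of $\Gamma$-stable submodules, from zero to the whole module, which are spanned by basis elements. Its successive quotients are its \textbf{layers}.

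\begin{defn}
A based module with an action of $\Gamma$ is \textbf{$d$-bounded} if it has a filtration in which every layer has the form $K[X]\otimes_KC$. Here $K[X]$ is the vector space on a finite $\Gamma$-set $X$, and $C$ is a based module with trivial action and $\reg C\leq d$.
\end{defn}

A $d$-bounded module has regularity at most $d$, by \eqref{ses}. It is also $d$-bounded for any group which acts through $\Gamma$. A module which has a filtration with $d$-bounded layers is $d$-bounded.

\begin{lem}\label{closure}
{\em(a)} The tensor product over $K$ of a $d$-bounded and a $d'$-bounded module, in disjoint sets of variables, is $(d+d')$-bounded.\\
{\em(b)} Suppose that $\Gamma$ permutes the based summands of $M=\bigoplus M_\sigma$, and each $M_\sigma$ is $d$-bounded for its stabilizer. Then $M$ is $d$-bounded.\\
{\em(c)} Let $\Lambda$ be a normal subgroup of $\Gamma$, and let $M/\Lambda$ be the based module on the $\Lambda$-orbits of the basis of $M$. If $M$ is $d$-bounded, so is $M/\Lambda$.\\
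{\em(d)} Let $e\leq d$. Then $M$ is $d$-bounded if and only if $M_{\geq e}$ is.
\end{lem}

\begin{proof}
For (a), tensor the two filtrations. For (b), filter one summand in each orbit and translate the filtration; a layer $K[X]\otimes C$ becomes $K[\Gamma\times_{\Gamma_\sigma}X]\otimes C$. In (c) such a layer becomes $K[X/\Lambda]\otimes C$, and under truncation it becomes $K[X]\otimes C_{\geq e}$. Finally, $M/M_{\geq e}$ has a filtration with layers $K[X]\otimes K(-\alpha)$, where $|\alpha|<e$.
\end{proof}

Let $\pi\colon W\to W'$ be surjective and let $\gamma\in\NN^{W'}$. For $\alpha\in\NN^W$, let $\pi(\alpha)\in\NN^{W'}$ be obtained by summing over the fibers. For a based $T_{W'}$-module $N$ we put
\[
N^\sharp=\bigoplus_{\alpha\in\NN^W}N_{\pi(\alpha)+\gamma}.
\]
The summand indexed by $\alpha$ has degree $\alpha$, and $x_{iw}$ acts through $x_{i\pi(w)}$.

\begin{lem}\label{spread}
Let $t$ be the number of $B\in W'$ with $\gamma_B<|\pi^{-1}(B)|-1$. If $N$ is $d$-bounded, then $N^\sharp$ is $(d+(m-1)t)$-bounded.
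\end{lem}

\begin{proof}
The functor $\sharp$ is defined and exact on all $\NN^{W'}$-graded modules, and it commutes with $K[X]\otimes-$. So it suffices to show that $\reg N^\sharp\leq\reg N+(m-1)t$. Applying $\sharp$ and \eqref{ses} to the minimal multigraded free resolution of $N$, we reduce to $N=T_{W'}(-\beta)$ with $\beta\in\NN^{W'}$. Then $N^\sharp$ is the tensor product over $B\in W'$ of the modules
\[
D=\bigoplus_{q\geq0}\Sym^{q+\delta}(K^m)\otimes\Sym^q(K^r),\qquad r=|\pi^{-1}(B)|,\quad\delta=\gamma_B-\beta_B,
\]
graded by $q$. Put $e=\beta_B$ if $\gamma_B\geq r-1$, and $e=\beta_B+m-1$ otherwise. We must show that $\reg D\leq e$.

We have $e\geq0$ and $e+\delta\geq0$, and moreover $e+\delta\geq r-1$ or $e\geq m-1$. By the K\"unneth formula these inequalities give
\[
H^i\big(\mathbb P^{m-1}\times\mathbb P^{r-1},\mathcal O(e+\delta-i,e-i)\big)=0\qquad\text{for all }i>0.
\]
Thus $\mathcal O(\delta,0)$ is $e$-regular in the Segre embedding. Hence $D_{\geq e}=\bigoplus_{q\geq e}H^0(\mathcal O(q+\delta,q))$ is finitely generated and has regularity at most $e$; see \cite[Chapter~4]{E}. The same then holds for $D$.
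\end{proof}

\subsection{Boards}

A \textbf{board} $\BB=(G,\ell)$ is a graph with a function $\ell\colon V(G)\to\{0,1,2\}$. A vertex is called \textbf{open}, a \textbf{slot} or a \textbf{reservoir} according as its value is $0$, $1$ or $2$. Let $W$ be the set of open vertices and reservoirs. A load is \textbf{admissible} of degree $\alpha\in\NN^W$ if it equals $\ell+\alpha$. So a slot holds exactly one token, a reservoir at least two, and an open vertex any number.

The \textbf{core} is the subgraph induced on the slots and reservoirs. In this subsection and the next, $n=n(\BB)$ is the number of vertices of the core. We let $\theta=\theta(\BB)$ be the least number of cliques of $G$ which cover all edges with an open endpoint. The group $\Aut(\BB)$ consists of the automorphisms of $G$ which fix $W$ pointwise.

Let $H^+$ be the join of $H$ with one new color, whose tokens we call \textbf{blanks}. We denote by $M_k(H,\BB)$ the span of the classes for $J_{H^+,G}$ with admissible load and exactly $k$ blanks. It is a based $T_W$-module, and its boundedness always refers to the action of $\Aut(\BB)$. If all vertices are open, then $M_0(H,\BB)=S/J_{H,G}$.

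To \textbf{examine} an open vertex $w$ means to filter $M_0(H,\BB)$ by the conditions $\lambda_w\geq2$, $\lambda_w\geq1$ and $\lambda_w\geq0$. The three layers are the modules $M_0$ of the boards in which $w$ is made a reservoir, made a slot, or deleted. They are shifted by $2$, $1$ and $0$, respectively. We call the first two outcomes \textbf{positive}.

\begin{defn}
A board is \textbf{settled} if each non-isolated open vertex $w$ has at least two neighbors in the core, all these neighbors lie in one block $B(w)$ of the core, this block contains a triangle, and $B(w)=B(w')$ for adjacent open vertices $w,w'$. A settled board is \textbf{good} if $G$ is connected, $n\geq1$ and $W\neq\emptyset$.
\end{defn}

\begin{lem}\label{settle}
The module $M_0(H,\BB)$ has a filtration whose layers are modules $M_0(H,\BB_1)$, shifted by at most $10\theta$, where $\BB_1$ is settled, $n(\BB_1)\leq n+5\theta$ and $\theta(\BB_1)\leq\theta$.
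\end{lem}

\begin{proof}
Fix $\theta$ covering cliques. We examine vertices one after another, treating each layer separately. As long as some open vertex lies in one of the cliques having fewer than three core vertices, we examine it. This gives at most $3\theta$ positive outcomes. Now call a covering clique large if it has at least three core vertices. The remaining open vertices lie only in large cliques, and the core part of a large clique lies in a unique block of the core.

As long as some open vertex $w$ lies in two large cliques with different blocks, we examine it. Suppose that the outcome is positive. If the two core parts were in different components of the core, they are now in the same component. If they were in the same component, then a shortest path between them together with $w$ shows that they are now in the same block. So one of the two partitions of the large cliques, by components and by blocks, becomes strictly coarser, and neither ever becomes finer. This gives at most $2\theta$ further positive outcomes. At the end all cliques through a given open vertex have the same block, and so the board is settled.
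\end{proof}

The core of a good board is connected, and a good board with $n=1$ is a single reservoir. The next proposition is the main step towards Theorem~\ref{main1}. It removes one blank and makes the board smaller.

\begin{prop}\label{derive}
Let $\BB$ be a good board with $n\geq2$. There are a good board $\BB'$ with no open vertices and $n(\BB')<n$, a subgroup $\Lambda$ of $\Aut(\BB')$, and a homomorphism $\Aut(\BB)\to\Aut(\BB')$ whose image normalizes $\Lambda$, such that
\[
M_k(H,\BB)\cong\big(M_{k-1}(H,\BB')/\Lambda\big)^\sharp
\]
for every graph $H$ and every $k\geq1$. The data $\pi,\gamma$ which define $\sharp$ satisfy $t\leq\theta$ in Lemma~\ref{spread}. The isomorphism is $\Aut(\BB)$-equivariant and preserves the number of tokens of each color of $H$.
\end{prop}

\begin{proof}
\emph{Step 1: blocks.} For an admissible load $\lambda$, form a graph $G_\lambda$ as follows. Replace each vertex $v$ by a clique of $\lambda_v$ \textbf{positions}, and join all positions over adjacent vertices. For $w\in W$, the positions of $G_\ell$ over $w$ and over its neighbors lie in a unique block $\pi(w)$ of $G_\ell$, and this block contains a triangle. For an open vertex this holds because $\BB$ is settled. For a reservoir it holds because its two positions form a triangle with each neighboring position. Moreover $\pi(w)=\pi(w')$ if $w,w'\in W$ are adjacent.

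In passing from $G_\ell$ to $G_\lambda$, each new position over $w$ has at least two old neighbors, and they all lie in $\pi(w)$. Hence the blocks of $G_\lambda$ are those of $G_\ell$, with the new positions over each $w$ added to $\pi(w)$. We call the blocks in $W'=\pi(W)$ \textbf{heavy} and the others \textbf{light}. A position over $w\in W$ lies in no block other than $\pi(w)$. The light blocks do not depend on $\lambda$.

Write $|B|$ for the number of positions of a block $B$ in $G_\ell$, and put $\gamma_B=|B|-3\geq0$ for $B\in W'$. If $\pi^{-1}(B)$ contains $r$ reservoirs, then
\begin{equation}\label{size}
|B|\geq\max\{3,2r\}\geq r+2.
\end{equation}
So $\gamma_B\geq|\pi^{-1}(B)|-1$ unless $\pi^{-1}(B)$ contains an open vertex. Open vertices in a common clique have the same image under $\pi$. Thus $t\leq\theta$.

\emph{Step 2: the hole.} Mark one blank, call it the hole, and allow it to be exchanged with any adjacent token, including a blank. The mark can be passed to any other blank without changing the configuration. Indeed, walk the hole along a shortest path until it is next to that blank, exchange the two, and let the unmarked blank retrace the path. So marking does not change the set of classes.

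Fix $\lambda=\ell+\alpha$ and place the tokens on the positions of $G_\lambda$. For a block $B$, call its position nearest to the hole the \textbf{entrance} of $B$. We say that the tokens on the other positions of $B$ \textbf{belong} to $B$. Each token except the hole belongs to exactly one block. A step of the hole along an edge of $B$ moves a token which belongs to $B$, and it changes no entrance of another block. So a token always belongs to the same block. The steps of a closed walk which lie in $B$ form a closed walk at the entrance of $B$. Conversely, any such walk can be performed alone, by going to the entrance and returning along the same path. Therefore the puzzle group of $G_\lambda$ is the direct product of the puzzle groups of its blocks. By Theorem~\ref{wilson}, the factors of the heavy blocks are full symmetric groups. In particular, steps of the hole can reorder the tokens over any one vertex.

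\emph{Step 3: the new board.} Fix a heavy block $B_0$. While the hole is in $B_0$, each light block $B$ has a fixed entrance $z_B$. The reservoirs of $\BB'$ are the heavy blocks. Its slots are the elements of the sets $B\setminus\{z_B\}$, for $B$ light. Two vertices which come from different blocks are joined if these blocks meet. Two slots from the same light block $B$ are joined if a walk of the hole in $B$, starting at $z_B$, can make their tokens adjacent.

This graph is connected, since either $B_0$ is the only block or every block meets another one. So $\BB'$ is good. If $\BB$ has $R$ reservoirs, then $\sum_B(|B|-1)=n+R-1$, and \eqref{size} gives $n(\BB')\leq n-1$.

Let $\Lambda$ be the product of the puzzle groups of the light blocks. It acts on $\BB'$ by automorphisms. The group $\Aut(\BB)$ acts on $G_\lambda$ by permuting the slots. It preserves each heavy block, so it acts on $\BB'$ and normalizes $\Lambda$.

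\emph{Step 4: the isomorphism.} Given a placement, move the hole into $B_0$. Keep the tokens on the slots of $\BB'$, and put all tokens which belong to a heavy block $B$ on the reservoir $B$. We call the resulting configuration on $\BB'$ the record. Its load at $B$ is $|B|+\pi(\alpha)_B-1$, so its degree is $\pi(\alpha)+\gamma$. Every configuration of this degree with $k-1$ blanks is a record. By Step 2, two placements are connected by steps of the hole if and only if their records lie in the same $\Lambda$-orbit.

We claim that two tokens recorded on different vertices of $\BB'$ can be made adjacent by steps of the hole if and only if these vertices are joined. Suppose that the tokens come to lie on an edge of a block $B$. One of them belongs to $B$, and the other belongs to $B$ or to a block which meets $B$. If both belong to $B$, then $B$ is light and only the steps inside $B$ have moved them. In each case the vertices are joined. Conversely, the assertion is clear for two slots from one block. If the tokens belong to different blocks with a common position $y$, move the hole to $y$. By transitivity, closed walks in the two blocks bring both tokens next to $y$. One more step puts one of them on $y$. This proves the claim.

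By the claim, a move which does not involve the hole changes the record by a move on $\BB'$ or not at all. Every move on $\BB'$ arises in this way: make the two tokens adjacent, exchange them, and undo the steps of the hole. So taking records is a bijection from the classes of degree $\alpha$ to the $\Lambda$-orbits of classes of degree $\pi(\alpha)+\gamma$. It is $\Aut(\BB)$-equivariant. An additional token on $w\in W$ can be left in place while the hole moves, and it is recorded on $\pi(w)$. Hence the bijection is compatible with the variables.
\end{proof}

\begin{cor}\label{mix}
Let $\BB$ be a good board.\\
{\em(a)} If $k\geq n-1$, then a class in $M_k(H,\BB)$ is determined by its degree and the number of tokens of each color.\\
{\em(b)} Let $H=H_1*H_2$. Suppose that a configuration with admissible load has at least $n$ tokens with colors in $H_1$. Then exchanging any two tokens with colors in $H_2$ does not change its class.
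\end{cor}

\begin{proof}
Part (a) is clear for $n=1$, and it follows for all $n$ from Proposition~\ref{derive} by induction.

For (b), regard the $H_1$-tokens as blanks, and give the $H_2$-tokens distinct and pairwise nonadjacent colors. By (a), moves between $H_1$-tokens and $H_2$-tokens bring the two given tokens to a common reservoir, if there is one. Otherwise the core contains a triangle of slots, and such moves put the two tokens and an $H_1$-token on it. There the two tokens are exchanged by three moves with the $H_1$-token. In either case we now undo the first sequence of moves, with the roles of the two tokens interchanged.
\end{proof}

\subsection{Joins and disjoint unions}

\begin{thm}\label{induction}
Let $H$ be a cograph on $m$ vertices. For every board $\BB$, the module $M_0(H,\BB)$ is $(2(m-1)n+10m^2\theta)$-bounded.
\end{thm}

\begin{proof}
First observe that if the theorem holds for $H$, then for good boards and $k\geq1$,
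\begin{equation}\label{blanks}
M_k(H,\BB)\ \text{ is }\ \big(k+2(m-1)n+(m-1)\theta\big)\text{-bounded}.
\end{equation}
Indeed, for $n=1$ this module is a shift of $T_W$ or of its maximal ideal, and its regularity is $\max\{k-2,0\}$. For $n\geq2$ we use induction on $k$, together with Proposition~\ref{derive}, Lemma~\ref{closure}(c) and Lemma~\ref{spread}; note that $\theta(\BB')=0$.

We now use induction on $m$. For $m=1$ we have $M_0(H,\BB)=T_W$. Let $m\geq2$. By Lemma~\ref{settle}, it suffices to prove that $M=M_0(H,\BB)$ is $d$-bounded for every settled board, where
\[
d=2(m-1)n+10m(m-1)\theta.
\]
This is because $10\theta+2(m-1)(n+5\theta)+10m(m-1)\theta=2(m-1)n+10m^2\theta$.

The module $M$ is the tensor product of the modules of the components of $G$, and $d$ is additive over the components. The union of the components which do not meet $W$ contributes a module concentrated in degree zero. An isolated open vertex contributes a polynomial ring. Every other component is good and stable under $\Aut(\BB)$. By Lemma~\ref{closure}(a), we may assume that $\BB$ is good. Let $H$ be the disjoint union or the join of cographs $H_1,H_2$ on $m_1,m_2\geq1$ vertices.

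(i) Suppose that $H=H_1\sqcup H_2$. A class is then a pair consisting of a class for $H_1$ and a class for $H_2$. For a core vertex $v$, let $\sigma_j(v)$ be the minimum of $2$ and the number of $H_j$-tokens on $v$. Multiplication by a variable does not decrease any of these numbers. Filter $M$ by their sum. Each layer is a direct sum of modules $M_\sigma$, indexed by $\sigma=(\sigma_1,\sigma_2)$ and permuted by $\Aut(\BB)$.

Let $\BB_j$ be obtained from $\BB$ by deleting the core vertices with $\sigma_j(v)=0$ and giving the other core vertices the value $\sigma_j(v)$. Then $M_\sigma$ is $M_0(H_1,\BB_1)\otimes M_0(H_2,\BB_2)$, shifted by $\sigma_1(v)+\sigma_2(v)-2\leq2$ at each reservoir $v$. By induction and Lemma~\ref{closure}(a),(b), the module $M$ is bounded by
\[
2n+2(m-2)n+10(m_1^2+m_2^2)\theta\leq d.
\]

(ii) Suppose that $H=H_1*H_2$. Let $k_j$ be the number of $H_j$-tokens. Filter $M$ first by $k_2$ and then by $k_1$, so that the layers are given by the conditions
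\[
k_2=k\quad(0\leq k<n),\qquad\quad k_2\geq n,\ k_1=k\quad(0\leq k<n),\qquad\quad k_1,k_2\geq n.
\]
Let $P$ be the layer $k_2=k$. A configuration of degree at least $n$ has at least $2n$ tokens, so $k_1\geq n$. By Corollary~\ref{mix}(b), its class is determined by the multiset of colors of its $H_2$-tokens, together with the class obtained by replacing these tokens by blanks. Hence
\[
P_{\geq n}\cong K[X]\otimes M_k(H_1,\BB)_{\geq n},
\]
where $X$ is the set of multisets of $k$ colors of $H_2$, with trivial action. The module $M_k(H_1,\BB)$ is $d$-bounded, by induction if $k=0$ and by \eqref{blanks} for $H_1$ if $1\leq k<n$. As $n\leq d$, Lemma~\ref{closure}(d) shows that $P$ is $d$-bounded. The layers of the second kind are treated in the same way, since the condition $k_2\geq n$ is automatic for them in degrees at least $n$.

In the last layer a class is determined by its degree and its numbers of tokens of each color, by both parts of Corollary~\ref{mix}. So this layer is $N^\sharp$, where $W'$ is a point, $\gamma=|\ell|$, and
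\[
N=(x_i:i\in V(H_1))^n\,(x_i:i\in V(H_2))^n\subseteq K[x_1,\ldots,x_m].
\]
The action is trivial and $\reg N=2n$. In Lemma~\ref{spread} we have $t\leq1$, and $t=0$ if there is no open vertex. So this layer is bounded by $2n+(m-1)\theta\leq d$.
\end{proof}

\subsection{Matrices with three rows}

We turn to the lower bounds. Let $I$ be generated by distinct $2$-minors, and let $f$ be one of them. The \textbf{$f$-count} of a walk in $\mathcal F(I)$ is the number of moves which replace the first term of $f$ by the second, minus the number of moves which do the opposite.

\begin{lem}\label{cycles}
Suppose that $\beta_{1,j}(I)=0$ for all $j>D$. If a class contains a closed walk with $f$-count $\pm1$, then it contains a cycle with nonzero $f$-count along which every exponent varies by at most $D$.
\end{lem}

\begin{proof}
The edges of $\mathcal F(I)$ correspond to the products of a monomial and a generator. So the module of syzygies of the generators is $H_1(\mathcal F(I);K)$. By assumption, it is spanned over $K$ by monomial multiples of cycles on monomials of degree at most $D$. Each such multiple is a cycle in a single class, and along it every exponent varies by at most $D$. The given walk is a linear combination of those multiples which lie in its class, and the $f$-count is linear.
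\end{proof}

A \textbf{machine} with $r$ counters is a finite directed graph in which each arc $e$ has a label $i(e)\in[r]$. Its vertices are called \textbf{states}. An arc $e$ from $p$ to $q$ allows a \textbf{step}, in either direction, between $(p,\nu)$ and $(q,\nu+\mathbf e_{i(e)})$, for every $\nu\in\NN^r$. Here $\mathbf e_i$ is the $i$th unit vector. A \textbf{run} is a sequence of steps. From now on we fix $s\geq2$ and put $E=2^{2^s}$.

\begin{lem}\label{machine}
There is a machine with $O(s)$ states, arcs and counters, together with a pair $(p_0,\nu_0)$ and an arc $e^*$, such that:\\
{\em(a)} some closed run from $(p_0,\nu_0)$ uses $e^*$ exactly once and keeps all counters positive;\\
{\em(b)} if a closed run is reachable from $(p_0,\nu_0)$ and its net use of $e^*$ is nonzero, then the third counter varies along it by at least $2E$.
\end{lem}

\begin{proof}
A link of type $(\alpha,\beta)$ is a path with new inner states which first subtracts $2\alpha$ from the counters and then adds $2\beta$, one unit at a time. Take two states $p_0,p_1$. For each relation $\zeta^\alpha=\zeta^\beta$ of Theorem~\ref{mayr}, attach a closed link of type $(\alpha,\beta)$ at $p_0$ and another at $p_1$. Join $p_0$ to $p_1$ by two links, of types $(\mathbf e_1,\mathbf e_1)$ and $(\mathbf e_2,\mathbf e_2)$, and let $e^*$ be an arc of the second. We encode the word $\zeta^\mu$ by the vector $2\mu+(1,\ldots,1)$, and we let $\nu_0$ encode $\zeta_1\zeta_4$.

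Starting from the code of $\zeta^\mu$, a link of type $(\alpha,\beta)$ can be traversed if and only if $\mu\geq\alpha$. The counters then stay positive, and the result encodes $\zeta^{\mu-\alpha+\beta}$. The same holds in the reverse direction with $\alpha$ and $\beta$ interchanged. A run which leaves a link at the end where it entered changes nothing. So at $p_0$ and $p_1$ the counters always encode a word equivalent to $\zeta_1\zeta_4$.

For (a), derive $\zeta_2\zeta_3^E\zeta_4$ at $p_0$, cross the second link, undo the derivation at $p_1$, and return by the first link. In (b), the two links form a cut, so the run traverses both of them completely. It therefore meets the code of a word containing $\zeta_1$ and the code of a word containing $\zeta_2$. Now apply Theorem~\ref{mayr}.
\end{proof}

We simulate this machine with three colors $\ta,\tb,\td$ on a network. Its vertices are called \textbf{sites}, and it has $\ta$-edges and $\td$-edges. The moves exchange $\tb$ with $\ta$ along an $\ta$-edge, or $\tb$ with $\td$ along a $\td$-edge. The corresponding ideal $I_s$ has the form in Theorem~\ref{main3}. The network has $O(s)$ sites and consists of three parts.

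\begin{enumerate}
\item[(N1)] For $0\leq i\leq r$ there is a \textbf{store} $X_i$, joined to three sites $u_i,v_i,w_i$ by edges of both kinds. We put $\Omega_i=\{X_i,u_i,v_i,w_i\}$. For $i\geq1$ there is an $\ta$-edge $u_0u_i$.
\item[(N2)] Each state is a site. Each arc $e$ from $p$ to $q$ is replaced by a path of $\ta$-edges $p=t_0,t_1,\ldots,t_7=q$ with new inner sites. These paths form the \textbf{track}. We call $t_3t_4$ the \textbf{counting edge} of $e$, and we add the $\td$-edges $t_3v_{i(e)}$ and $t_4v_0$.
\item[(N3)] Every other edge $tt'$ of the track has its own \textbf{gate}, a new site joined to $t$ and $t'$ by $\td$-edges. One further gate $g_0$ is joined to $v_0$ by a $\td$-edge. A last site $o$ is joined to all gates by $\ta$-edges.
\end{enumerate}

Let $L$ be larger than $|\nu|$ throughout the run of Lemma~\ref{machine}(a). For $(p,\nu)$ on this run, define a configuration $\xi(p,\nu)$ as follows. There is one $\tb$ on $o$. There is one $\ta$ on $p$, on each gate and on each $u_i$. There is one $\td$ on each remaining site which is not a store. The store $X_i$ holds $\nu_i-1$ tokens $\ta$ for $i\geq1$, and $X_0$ holds $L-|\nu|$ of them. Each store is filled up to load $2L$ with tokens $\td$. Let $\mathcal C$ be the class of $\xi(p_0,\nu_0)$, and let $f$ be the generator of $I_s$ given by the counting edge of $e^*$.

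The $\ta$-edges form three components: the tree on $\bigcup\Omega_i$, the star with center $o$, and the track. Each of them keeps its number of tokens $\ta$. So in every configuration of $\mathcal C$ exactly one site of the star has no $\ta$, and the track holds exactly one $\ta$, which we call the \textbf{marker}.

\begin{prop}\label{three}
{\em(a)} The class $\mathcal C$ contains a closed walk with $f$-count $\pm1$.\\
{\em(b)} Along every closed walk in $\mathcal C$ with nonzero $f$-count, the number of tokens $\ta$ on $X_3$ varies by at least $2E-3$.
\end{prop}

\begin{proof}
Every move involves the unique token $\tb$, so we describe walks by its route.

(a) If $g$ is the gate of $tt'$, the route $o,g,t',t,g,o$ moves the marker from $t$ to $t'$ and changes nothing else. For the counting edge of an arc with label $i$, use the route
\[
o,\ g_0,\ v_0,\ t_4,\ t_3,\ v_i,\ X_i,\ u_i,\ u_0,\ X_0,\ v_0,\ g_0,\ o.
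\]
Here $\tb$ is exchanged with a $\td$ on entering $X_i$ and with an $\ta$ on entering $X_0$. The effect is that the marker moves from $t_3$ to $t_4$, and an $\ta$ of $X_0$ is exchanged with a $\td$ of $X_i$. These routes and their reverses realize the run of Lemma~\ref{machine}(a).

(b) To a configuration in $\mathcal C$ we assign a pair $(p,\nu)$. The state $p$ is the one nearest to the marker on the track, and $\nu_i\geq0$ is the number of tokens $\ta$ on $\Omega_i$. A \textbf{trip} is a walk in $\mathcal C$ in which $\tb$ avoids $o$ and ends on the site where it started. We claim that during a trip the net movement of the marker is a path with at most one counting edge, and that $(p,\nu)$ changes by the corresponding step of the machine, or not at all if there is no such edge.

During a trip $o$ holds an $\ta$. So all gates but one hold an $\ta$ which cannot move, and $\tb$ visits at most one gate. Call each of the paths $t_0,\ldots,t_3$ and $t_4,\ldots,t_7$, together with its three gates, a \textbf{barrier}. Apart from the edges at $o$, a barrier is attached to the rest of the network only at its two ends.

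The token $\tb$ cannot pass through a barrier from one end to the other. Suppose, say, that it leaves $t_0$ and stays inside until it reaches $t_3$. For at least two indices $j\in\{1,2,3\}$, the gate of $t_{j-1}t_j$ is not visited. The first arrival at $t_j$ during the passage is then along the $\ta$-edge from $t_{j-1}$, so $t_j$ held an $\ta$ when the passage began. This is impossible, since there is only one marker.

The route of a trip is closed, so its net flow is a circulation. By the last paragraph, the flow through a barrier is zero unless the trip starts in its interior. There is at most one such exceptional barrier. One of its ends is a state, and all edges at a state belong to barriers. So the flow through the exceptional barrier is zero as well.

On an edge of the track, the marker moves opposite to $\tb$. Hence its net movement is supported on the counting edges and at most one other edge, namely the edge whose gate is visited. These edges form a forest with at most one counting edge in each component. This proves the first part of the claim.

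For $i\geq1$, consider the set consisting of $\Omega_i$ and the sites $t_3$ of all arcs with label $i$. The edges which leave it are $u_iu_0$, the counting edges of these arcs, and edges of barriers. Thus the net flow of $\tb$ from $u_i$ to $u_0$ equals its total net flow from $t_4$ to $t_3$ over these arcs. The first number is the change of $\nu_i$. The second is the net number of forward crossings of these counting edges by the marker. The claim follows.

A closed walk in which $\tb$ avoids $o$ is a trip whose marker returns to its site, so its $f$-count is zero. Hence the given walk has a configuration with $\tb$ on $o$. Between two consecutive visits to $o$, the token $\tb$ steps to a gate, makes a trip, and steps back from the same gate, as it cannot visit any other. By the claim, the pairs $(p,\nu)$ at these visits form a closed run with nonzero net use of $e^*$. The same argument, applied to a walk from $\xi(p_0,\nu_0)$, shows that this run is reachable from $(p_0,\nu_0)$. By Lemma~\ref{machine}(b), $\nu_3$ varies by at least $2E$. At most three of the tokens on $\Omega_3$ lie outside $X_3$.
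\end{proof}

\subsection{The path on four vertices}

Let $P_4$ be the path $\ta,\tb,\tc,\td$. We use a single token $\tc$ to imitate the two kinds of edges. Add a vertex $h$ to the network, and join it by a $\td$-edge to every site which is not a store. Keep the edges at the stores as ordinary edges, and subdivide every other edge once. The subdividing vertices are called \textbf{$\ta$-wires} and \textbf{$\td$-wires}, according to the kind of the edge, and the two neighbors of a wire are its \textbf{ends}. The wires and $h$ are not sites.

The resulting graph $G_s$ is connected and has $O(s)$ vertices. It is bipartite, with the wires and the stores on one side. Extend $\xi(p_0,\nu_0)$ by a $\tc$ on $h$, an $\ta$ on each $\ta$-wire and a $\td$ on each $\td$-wire. Let $\widehat{\mathcal C}$ be the class of this configuration for $J_{P_4,G_s}$. Let $\widehat f$ be the generator which exchanges $\ta$ and $\tb$ between $t_3$ and the wire on the counting edge of $e^*$.

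\begin{prop}\label{four}
{\em(a)} The class $\widehat{\mathcal C}$ contains a closed walk with $\widehat f$-count $\pm1$.\\
{\em(b)} Along every cycle in $\widehat{\mathcal C}$ with nonzero $\widehat f$-count, the number of tokens $\ta$ on $X_3$ varies by at least $2E-3$.
\end{prop}

\begin{proof}
(a) We imitate the walk of Proposition~\ref{three}(a). A move along a subdivided $\ta$-edge becomes two moves. Suppose that $\tb$ has to go from $p$ to $q$ across a $\td$-wire $y$. The token $\tc$ travels through tokens $\td$ from $h$ via $q$ to $y$, and is exchanged with $\tb$. It then travels from $p$ via $h$ to $q$, and is exchanged with $\tb$ again. Finally it returns from $y$ via $p$ to $h$. For the move from $v_i$ to $X_i$, the token $\tc$ travels from $h$ via $w_i$ to $X_i$, is exchanged with $\tb$, and returns from $v_i$ to $h$. The move from $X_i$ to $v_i$ is the reverse.

(b) Let $\mathcal D$ be the set of configurations which can be reached from the initial one without putting $\tc$ on an $\ta$-wire. Recall that there is only one $\tb$ and one $\tc$. An $\ta$ moves only by exchange with $\tb$, and a $\td$ only by exchange with $\tc$. Every wire and every end of a wire has load one.

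\emph{Step 1: the wires.} In $\mathcal D$, an $\ta$-wire holds $\ta$ or $\tb$. In the second case the end from which $\tb$ came holds $\ta$. A $\td$-wire $y$ is always in one of the following situations:
\begin{enumerate}
\item[(i)] $y$ holds $\td$;
\item[(ii)] $y$ holds $\tc$, and one of its ends holds $\td$;
\item[(iii)] $y$ holds $\tb$, and each of its ends holds $\tc$ or $\td$.
\end{enumerate}
Indeed, a move which does not involve $y$ preserves each situation. A move which involves $y$ leads from (i) to (ii), from (ii) to (i) or (iii), and from (iii) to (ii). Consequently no $\ta$ lies on a $\td$-wire or on $h$. Also, when $\tb$ lies on a $\td$-wire or on $h$, it can only be exchanged with $\tc$.

\emph{Step 2: every cycle in $\widehat{\mathcal C}$ lies in $\mathcal D$.} Consider a move which leaves $\mathcal D$. It exchanges $\tb$ on an $\ta$-wire $y$ with $\tc$ on an end $q$. By Step 1 the other end $p$ holds $\ta$. Let $N$ be the set of vertices which hold $\ta$ or $\tb$ after this move. The graph induced on $N\cup\{y\}$ lies in the subdivided graph of $\ta$-edges, whose cycles are in the track and contain at least seven sites. The number of tokens $\ta$ on the subdivided track is one more than its number of wires, and all $\ta$-wires except $y$ hold $\ta$. So $N$ contains at most three sites of the track, and $N\cup\{y\}$ induces a forest.

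While $\tc$ stays on $y$, only $\ta$ and $\tb$ are exchanged. So $N$ is constant, and the configuration is determined by the vertex of $\tb$. This vertex ranges over the component of $q$ in the forest on $N$, which does not contain $p$. The token $\tc$ has no neighboring $\td$, so it can leave $y$ only by reversing the move with which we started. Thus $\widehat{\mathcal C}$ consists of $\mathcal D$ and of trees, each attached by a single edge.

\emph{Step 3: projection to three rows.} Let $\xi\in\mathcal D$ have $\tb$ on a site. Define $\overline\xi$ by restricting $\xi$ to the sites and replacing $\tc$, if it occurs, by $\td$. Consider a walk in $\mathcal D$ between two such configurations $\xi,\xi'$, with $\tb$ on no site in between. We show that $\overline\xi$ and $\overline{\xi'}$ are joined by a walk in $\mathcal F(I_s)$.

If the walk is a single move, then either it exchanges $\tc$ and $\td$, and $\overline\xi=\overline{\xi'}$, or it moves $\tb$ along an edge at a store, and it gives a move for $I_s$. If $\tb$ enters an $\ta$-wire, it next moves by exchange with an $\ta$ on one of the ends. This gives a move along the $\ta$-edge, or no change.

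Suppose finally that $\tb$ goes from a site $p$ to a $\td$-wire, and that $q$ is the next site which it reaches. By Step 1, no $\ta$ moves in the meantime. So the set $U$ of vertices which hold a token other than $\ta$ is constant. Let $C$ be the component of $p$ in the graph induced on $U\setminus\{h\}$. Every move preserves the statement that $\tb$ lies in $C$, or else $\tb$ lies on $h$ and $\tc$ lies in $C$. Hence $q\in C$. The set $U$ contains no $\ta$-wire. So a path from $p$ to $q$ in $C$ gives a path of $\td$-edges in the network, and each of its sites after $p$ holds a $\td$ in $\overline\xi$. Moving $\tb$ along this path turns $\overline\xi$ into $\overline{\xi'}$, and moves no $\ta$.

It follows that $\overline\xi\in\mathcal C$ whenever it is defined. Now take a cycle with nonzero $\widehat f$-count. It lies in $\mathcal D$ by Step 2, and it has a configuration with $\tb$ on a site. Cutting it at these configurations, we obtain a closed walk in $\mathcal C$. Its $f$-count equals the $\widehat f$-count up to sign. Every number of tokens $\ta$ on $X_3$ which occurs along it also occurs along the cycle. So (b) follows from Proposition~\ref{three}(b).
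\end{proof}

\subsection{Proof of the main theorems}

Here $n$ denotes again the number of vertices of $G$.

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\BB$ be the board on $G$ in which all vertices are open. Then $M_0(H,\BB)=S/J_{H,G}$, the core is empty, and $\theta(\BB)\leq c(G)$. So Theorem~\ref{induction} gives the second bound. For the first, examine all vertices of $G$. Each layer is the module $M_0$ of a board with $\theta=0$ and at most $n$ vertices, shifted by at most $2n$. By Theorem~\ref{induction}, its regularity is at most $2(m-1)n+2n=2mn$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main2} and~\ref{main3}]
Choose $A$ such that $G_s$ has at most $As$ vertices for all $s\geq2$, and put $\varepsilon=1/(2A)$. For $n\geq2A$, let $s=\lfloor n/A\rfloor\geq\varepsilon n$. Attach leaves to $G_s$ to obtain a connected bipartite graph $G$ on $n$ vertices. If $H$ is not a cograph, name the vertices of an induced $P_4$ in it $\ta,\tb,\tc,\td$. The configurations in $\widehat{\mathcal C}$ use no other color and no new vertex, so $\widehat{\mathcal C}$ is also a component of $\mathcal F(J_{H,G})$. By Lemma~\ref{cycles} and Proposition~\ref{four}, we have $\beta_{1,j}(J_{H,G})\neq0$ for some
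\[
j\geq2E-3\geq2^{2^{\varepsilon n}}+2.
\]
Theorem~\ref{main3} follows in the same way from Proposition~\ref{three}, after adding isolated sites.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
The ideal $J_{P_n}$ is a complete intersection of $n-1$ quadrics. Its minimal resolution is the part of that of $J_{H,P_n}$ whose multidegrees involve only the two rows of a given edge of $H$. Hence $\rho_H(n)\geq n-1$. An ideal generated by quadrics in $N\geq2$ variables has regularity at most $4^{2^{N-2}}$ over any field \cite{CS}, which gives the upper bound in (b). The remaining assertions follow from Theorems~\ref{main1} and~\ref{main2}, since a bipartite graph on $n$ vertices has at most $n^2$ maximal cliques.
\end{proof}

\begin{rem}
The first bound of Theorem~\ref{main1} has the correct order in both $m$ and $n$. If $H$ consists of $m/2$ disjoint edges and $G=P_n$, then $J_{H,G}$ is a complete intersection and $\reg(S/J_{H,G})=m(n-1)/2$. We do not know whether the factor $m^2$ in the second bound can be replaced by a multiple of $m$.
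\end{rem}

\end{document}
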